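# Stability of the Pinned Vortex Lattice in Dilute 2D Superconducting Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the Coulomb gas of vortices in a 2D superconducting network at dilute density $1/q$. Simulations by Franz and Teitel indicated that a commensurate Bravais lattice of vortices survives up to a temperature of order $1/q$. Taking as input the recently proved universal optimality of the triangular lattice, we show that this picture fails as $q\to\infty$. For almost all $q$, on both honeycomb and square networks, even the ground state is not a Bravais lattice. On the honeycomb network, local Bravais order does exist when $q=j^2+jk+k^2$, and it persists up to $c/(q\ln q)$. For almost all primes $q$ of this form, that scale is sharp: by $T=20/(q\ln q)$ the vortices have turned to an orientation of higher entropy, and the Bragg peaks of the commensurate lattice are lost.

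## I. INTRODUCTION

A transverse magnetic field induces a density $f$ of vortices in a two dimensional (2D) superconducting network. Their logarithmic repulsion favors a triangular lattice, while the network confines them to a grid of sites. The low temperature phases are decided by the competition between these two effects.

Teitel and Jayaprakash [1] conjectured that at $f=p/q$ the transition temperature is of order $1/q$. Franz and Teitel [2] (FT) tested this by Monte Carlo simulation at $f=1/q$. They concluded that for large $q$ the vortices form a pinned, commensurate Bravais lattice, which gives way to a floating solid at $T_c\sim1/q$. Hattel and Wheatley [3] obtained the same law from a harmonic theory of the Nelson–Halperin type [4]. Gotcheva and Teitel [5] extended the simulations to $q=400$ and found no change in behavior.

These studies do not settle whether the commensurate lattice remains the equilibrium state as $q\to\infty$. Ground states have been sought by comparing candidate structures, both for networks [6] and for other repulsive lattice gases [7], but a bound valid for all configurations was lacking even in the continuum. Such a bound is now available. The planar conjecture of Cohn and Kumar [8] was proved in a recent preprint by OpenAI [9]; see also Ref. [10] for continuum crystallization, and Ref. [11] for earlier local optimality. In this paper we use that theorem to study the discrete problem at finite temperature.

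Let $T_B(q)$ be the temperature up to which at least half of the vortices have the neighbors prescribed by a commensurate Bravais lattice. The FT picture implies $T_B\sim1/q$. Call $q$ *Loeschian* if $q=j^2+jk+k^2$ with integers $j,k$; such numbers have density zero. For large $q$ we prove the following.

| Network | Values of $q$ | Result |
|---|---|---|
| honeycomb | all non-Loeschian $q$ | $T_B=0$ |
| honeycomb | all Loeschian $q$ | $T_B\ge c/(q\ln q)$ |
| honeycomb | almost all Loeschian primes | $c/(q\ln q)\le T_B\le20/(q\ln q)$ |
| square | almost all $q$ | $T_B=0$ |

Two mechanisms are at work on the honeycomb network. First, a slight rotation turns a density mismatch into nearly neutral shear walls, as in the orientational epitaxy of Novaco and McTague [12]. We show that this lets the vortex lattice lock to the grid near *any* orientation, at a cost $O(q^{-10/9})$ per vortex. Second, the entropy of rare local excitations depends on orientation, and soon outweighs this cost. This is a form of order by disorder [13].

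Section II defines the model and develops the estimates we need. Section III treats the triangular grid (honeycomb network), and Section IV the square grid. Section V discusses the results and their limits.

## II. MODEL AND METHODS OF ANALYSIS

### A. Model for a superconducting network

Identify the plane with $\mathbb C$, and put $\omega=e^{i\pi/3}$ and $\Gamma=\mathbb Z+\omega\mathbb Z$. The vortices occupy the grid $\Gamma$ for a honeycomb network, and $\mathbb Z+i\mathbb Z$ for a square network. As in the simulations [2,5], each site holds zero or one vortex.

We take an $L\times L$ periodic grid, with $L$ a multiple of $3q$, and $N=L^2/q$ vortices. The Hamiltonian is

$$\mathcal H=\tfrac12\sum_{x,y}V_L(x-y),\tag{1}$$

where $V_L$ is the periodic lattice Coulomb potential of zero mean. It is positive semidefinite, and $V_L(0)=O(\ln L)$. We normalize it so that the potential on the infinite grid is $-\ln|r|+\text{const}+D(r)$. The standard expansion [14] gives

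$$D(r)=O(|r|^{-4})\ \ \text{(triangular)},\qquad D(r)=c_4\frac{\operatorname{Re}r^4}{|r|^6}+O(|r|^{-4})\ \ \text{(square)}.\tag{2}$$

The $|r|^{-2}$ term is absent on the triangular grid because its Laplacian is isotropic through fourth order.

Throughout, $q$ is large, and

$$\tau=qT,\qquad \ell=\ln q.$$

The positive constants $c,C$ do not depend on $q$, $T$ or $L$. We let $L\to\infty$ first and omit terms $o(N)$. Bounds on averages hold for every limit point.

Averaging over empty sites, or over occupied sites, shows that a vortex can always be added, or removed, at a cost of at most $V_L(0)/2$. Each such map is at most $L^2$ to one. Changing $N$ by $O(L)$ therefore changes the free energy by $O(L\ln L)=o(N)$, so trial states may have $N+O(L)$ vortices.

### B. Relation to a uniform film

Let $a$ be the spacing of a triangular lattice with the density of the vortices. Thus $a^2=q$ on the triangular grid and $a^2=2q/\sqrt3$ on the square grid. Radii and separations are quoted in units of $a$ unless stated otherwise. The vectors called $z,\zeta,u,b_j,v_j$ below, and the argument of $D$, are in grid units.

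Regard a configuration $X$ as a periodic subset of the plane. With $x$ running over one period and $y$ over all of $X$, define

$$G_s=\sum_x\Big[\sum_{y\ne x}e^{-s|x-y|^2}-\sum_{\lambda\in\Gamma\setminus0}e^{-s|\lambda|^2}\Big],\qquad H_R=\frac14\int_{R^{-2}}^\infty G_s\frac{ds}s.\tag{3}$$

We use the following case of the theorem of Ref. [9].

**Universal optimality.** *For every periodic point set with the density of $\Gamma$, and every $s>0$, one has $G_s\ge0$.*

Hence $H_R$ is nonnegative and nondecreasing in $R$. Now $-\ln r=\frac12\int_0^\infty(e^{-sr^2}-e^{-s})\,ds/s$, a decomposition used in this context in Ref. [15]. Also, $V_L$ differs by a constant from the periodic continuum potential plus the sum of $D$ over images. Apart from $N$ times a smooth function of the density, the Hamiltonian is therefore

$$H=H_\infty+H_D,\qquad H_D=\tfrac12\sum_x\sum_{y\neq x}D(x-y).\tag{4}$$

On the square grid the images are summed symmetrically. We write $Z=\sum_Xe^{-H/T}$.

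We need a quantitative form of $G_s\ge0$. Fix small constants $\eta$ and $\eta'$, to be chosen below.

- The *neighbors* of $x$ are the other vortices at distance less than $3/2$.
- A vortex is *regular* if it has exactly six neighbors, one within $\eta$ of each vertex of a unit regular hexagon centered on it.
- For regular $x$, let $\sigma(x)$ be the least sum of squared distances from its neighbors to the vertices of such a hexagon. Otherwise let $\sigma(x)=1$. Put $\sigma(X)=\sum_x\sigma(x)$.
- A pair of vortices is *close* if its separation is less than $1-\eta'$.

Suppose every vortex within $5r$ of $x$ has $\sigma\le\epsilon^2$, with $r\ge1$ and $\epsilon r^2$ small. Any vortex within $4r$ is joined to $x$ by a path of $O(r)$ neighbors, found by always stepping toward $x$. Successive hexagons on this path share a bond, so their orientations differ by $O(\epsilon)$. Hence, within radius $4r$, the set $X$ is a rigid copy of $\Gamma$ with each point moved by $O(r^2\epsilon)$. We call the resulting labeling a *chart*. It is fixed by the neighbor relation up to a lattice motion, so overlapping charts agree.

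**Lemma 1.** *There is an $s_0\ge1$ such that, for every periodic set of the given density and all $s\ge s_0$,*

$$G_s\ge\tfrac12e^{-s}\sigma(X)+\sum_{\text{close pairs}}e^{-s|x-y|^2}.\tag{5}$$

*Proof.* We treat near pairs by Voronoi cells [16], and far pairs by the triangle covering method of Theil [17]. Put $\psi(r)=e^{-s(r^2-1)}$.

*Near pairs.* Let $e_x$ be the sum of $\psi$ over the neighbors of $x$, let $A_x$ be the area of its Voronoi cell, and put

$$F_x=e_x-6+4\sqrt3\,s\,(A_x-\sqrt3/2).$$

The areas sum to $N\sqrt3/2$, so $\sum F_x=\sum e_x-6N$.

Let $x$ be regular, with neighbors at radii $1+\rho_j$ and angular gaps $\pi/3+\theta_j$. When all $\rho_j$ vanish, $A_x=\frac14\sum\tan(\pi/6+\theta_j/2)$, which is strictly convex. Taylor expansion gives

$$A_x-\frac{\sqrt3}2\ge\frac1{2\sqrt3}\sum\rho_j+c\sum\theta_j^2-C\sum\rho_j^2.$$

From $e^{-t}\ge1-t+\frac13\min(t^2,|t|)$ we have, for $s\ge1/\eta$ and $|\rho|\le\eta$,

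$$\psi(1+\rho)\ge1-2s\rho+s\rho^2\Big(\frac1{3\eta}-1\Big).$$

The linear terms cancel in $F_x$. For small fixed $\eta$ and large $s$, we obtain $F_x\ge\sigma(x)$.

Next let $x$ be irregular, with no member of a close pair within distance 2. In a packing of unit diameter discs, every Voronoi cell has area at least $\sqrt3/2$, with equality only for the regular hexagon [16]. A cell reaching out to radius 1 already has area at least $\sqrt3/4+\pi/6>\sqrt3/2$ inside that radius. By compactness, $A_x\ge\sqrt3/2+c$ if $\eta'$ is small enough. So $F_x\ge1$ for large $s$.

Finally, every vortex has $F_x\ge e_x-6-6s$. A member of a close pair has $e_x\ge e^{s\eta'}$, and at most $C$ nonmembers lie within distance 2 of it. For large $s$, half of its $e_x$ covers the deficits of all these vortices. Thus

$$\sum_xe_x-6N\ge\sigma(X)+\sum_{\text{close pairs}}\psi(|x-y|).\tag{6}$$

*Far pairs.* Fix $\lambda\in\Gamma$, up to the six rotations, with $r=|\lambda|\ge\sqrt3$. Let $\sigma_r(x)$ be the sum of $\sigma$ within $5r$ of $x$. Call $x$ good if $\sigma_r(x)\le cr^{-6}$, so that it has a chart. Regular vortices are uniformly separated, so the sum of $\sigma_r$ over them is at most $Cr^2\sigma(X)$. Hence at most $Cr^8\sigma(X)$ vortices are not good.

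Consider triangles with three good vertices whose labels are $\mu$, $\mu+\omega^j\lambda$, $\mu+\omega^{j+1}\lambda$. Their number lies between $2N-Cr^{10}\sigma(X)$ and $2N$. In any chart they belong to $[\Gamma:\lambda\Gamma]=r^2$ triangulations, so they cover almost every point at most $r^2$ times. Their total area is thus at most $2N\cdot\sqrt3r^2/4$.

A triangle with sides $r+d_i$ has area

$$\frac{\sqrt3}4r^2+\frac r{2\sqrt3}\sum d_i+O\Big(\sum d_i^2\Big),$$

and $d_i^2\le Cr^4\sigma_r(x)$ at any of its vertices $x$. The sum of all $d_i$ over all triangles is therefore at most $Cr^{11}\sigma(X)$. Since $\psi$ is convex and decreasing here, the sides contribute at least

$$6N\psi(r)-Csr^{12}\psi(r)\,\sigma(X).$$

An ordered pair of vortices is a counterclockwise side of at most one triangle, over all $\lambda$, and all sides exceed $3/2$. Summed over $\lambda$, the error is $O(se^{-2s})\sigma(X)$. Adding Eq. (6) proves the lemma. ∎

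Integrating Eq. (5) gives

$$H_1\ge c\,\sigma(X)+c\sum_{\text{close pairs}}\big(1-\ln|x-y|\big).$$

Let $K=C\sum_{\text{close pairs}}d^{-2}$, where $d$ is the separation in grid units. Treating $d\le\sqrt a$ and $d>\sqrt a$ separately, we find $K\le CH_1/\ell\le H_1/2$.

If the constant in $K$ is large enough, then

$$|H_D|\le CNq^{-2}+K\ \ \text{(triangular)},\qquad |H_D|\le CNq^{-1}+K\ \ \text{(square)}.\tag{7}$$

To see this, divide the plane into cells of diameter $1/2$. The sum of squared occupation numbers is at most $N$ plus twice the number of close pairs. This bounds the pair sum of any bounded, decreasing, integrable kernel, and so handles the $|r|^{-4}$ terms. The remaining term of Eq. (2) has zero angular average. After a smooth cutoff below distance $1/2$, its Fourier transform is bounded and rapidly decreasing. Its pair sum is then dominated by that of $Cq^{-1}e^{-|x-y|}$, diagonal terms included.

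### C. Review of the harmonic theory

Take a lattice $z\Gamma$ with $\arg z=\varphi$, and displace the vortex at $z\lambda$ by $u_\lambda$. The first order change of $H_\infty$ vanishes by inversion symmetry. The second order change [18] is $Q_\varphi(u)/|z|^2$, where

$$Q_\varphi(u)=E_1\sum_\lambda|u_\lambda|^2-\operatorname{Re}\Big[e^{-2i\varphi}\sum_{\text{pairs}}\frac{u_\lambda u_\mu}{(\lambda-\mu)^2}\Big],\qquad E_1=\frac\pi{\sqrt3}.\tag{8}$$

The first term comes from the background, and the second from the Hessian of the logarithm. We need four properties.

(i) The pair potential of $H_R$ has third derivatives $O(r^{-3})$, uniformly in $R$. For bounded $u$ and $|z|\simeq a$, the anharmonic error is therefore $O(q^{-3/2})$ per displaced vortex.

(ii) For $s\le1$, Poisson summation shows that the second order coefficient of $G_s$ is $O(s\|u\|_1^2)$. Replacing $H_\infty$ by $H_R$ thus changes $Q_\varphi(u)$ by $O(R^{-2}\|u\|_1^2)$.

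(iii) Since $H_\infty\ge0$, the form $Q_\varphi$ is positive semidefinite. Moreover, $Q_\varphi(u)\ge c$ for every nonzero, finitely supported $u$ with values in $\Gamma$. Indeed, some triangle has exactly one displaced vertex, and we may apply Lemma 1 to an infinitesimal multiple of $u$.

(iv) A plane wave with wave vector $k\ne0$, in units of $1/a$, and real unit polarization $e$ has harmonic energy per site

$$M(k,e)\le C\min\big\{1,\ (\hat k\cdot e)^2+k^2\big\}.\tag{9}$$

Here $M$ is proportional to $\int\frac{ds}s\sum_\lambda(1-\cos k\cdot\lambda)(e\cdot\nabla)^2e^{-s|\lambda|^2}$. The range $s\ge1$ gives $O(k^2)$. For $s\le1$ we use Poisson summation. The zero reciprocal vector gives $O((\hat k\cdot e)^2)$. The rest is smooth and even in the Brillouin zone, and vanishes at $k=0$. A uniform translation costs nothing.

### D. Observables

A commensurate Bravais lattice is a sublattice $\Lambda$ of the grid with index $q$. A vortex $x$ is *registered* if, for some such $\Lambda$, the sets $X$ and $x+\Lambda$ coincide within distance $3/2$ of $x$. Let $m(T)$ be the mean fraction of registered vortices, and put

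$$T_B=\sup\{T:\ m(T')\ge1/2\ \text{ for all }0<T'\le T\},$$

with $T_B=0$ if the set is empty. The value $1/2$ plays no special role.

For a regular vortex, let $b_1,\dots,b_6$ be its bonds in counterclockwise order, and define

$$v_j=b_{j+1}-\omega b_j,\qquad w(x)=\sum_{j=1}^6\Big(|v_j|^2+\big\lfloor\,\big||b_j|-a\big|\,\big\rfloor^2\Big).\tag{10}$$

For an irregular vortex put $w(x)=q$. Let $W=\sum_xw(x)$ be the total *weight*. Since $w\le Cq\sigma$, there is a constant $c_0>0$ with

$$H_1\ge c_0W/q,\qquad H_R-K\ge\tfrac12H_R\ge c_0W/2q\quad(1\le R\le\infty).\tag{11}$$

On the triangular grid $v_j\in\Gamma$, so $w$ is an integer. Call $x$ *perfect* if $w(x)=0$. Its bonds are then $\omega^jz_x$, with $z_x\in\Gamma$ and $\big||z_x|-a\big|<1$. Its orientation is $\varphi_x=\arg z_x$ modulo $\pi/3$. Neighboring perfect vortices have the same bonds, and at most $W$ vortices are imperfect.

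A perfect vortex is registered exactly when $|z_x|^2=q$, since $\Lambda$ must equal $z_x\Gamma$. The values of $|z|^2$ on $\Gamma$ are the Loeschian numbers.

### E. Counting configurations

Call $X$ *$(n,r)$-thick* if every imperfect vortex has total weight at least $n$ within distance $r$ of it.

**Lemma 2.** *On the triangular grid, for $\kappa\ge1$,*

$$\sum_Xe^{-\kappa W}\le\exp(CNe^{-\kappa}).\tag{12}$$

*If $n$ is fixed and $e^{\kappa/3}\ge Cr^2$, the sum over $(n,r)$-thick configurations is at most $\exp(CNe^{-\kappa n/3})$. On the square grid, for fixed $\kappa>0$ and large $q$, the full sum is at most $e^{C(\kappa)N}$.*

*Proof.* First record the irregular vortices and their regular neighbors. There are at most $q^C$ choices for the regular neighbors of each. These data contribute a factor $(1+q^Ce^{-\kappa q/3})^{L^2}$, which is negligible in all three bounds. If there is no irregular vortex, record one bond instead.

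Now process the known regular vortices one at a time, by a fixed rule. Each has a known bond, so recording $v_1,\dots,v_5$ reveals all its neighbors. Every vortex is eventually revealed, since one can walk from it through regular neighbors to a recorded vortex.

Each of the at most $N$ steps contributes at most

$$\Big(\sum_{v\in\Gamma}e^{-\kappa|v|^2}\Big)^5\le1+Ce^{-\kappa}.$$

On the square grid each $v_j$ in turn ranges over a translate of the grid, which gives a constant depending on $\kappa$.

For thick configurations, call a step *warned* if an imperfect vortex within $2r$ has already been processed. There are at most $Cr^2W$ warned steps. Unwarned imperfect vortices are more than $2r$ apart, so they number at most $W/n$.

Split $e^{-\kappa W}$ into three equal factors. Keep the first. Replace the second by $e^{-\kappa n/3}$ per unwarned imperfect step, and the third by $e^{-\kappa/(3Cr^2)}$ per warned step. A warned step now contributes at most $e^{-\kappa/(3Cr^2)}(1+Ce^{-\kappa/3})\le1$. An unwarned step contributes at most $1+Ce^{-\kappa n/3}$. ∎

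## III. THE TRIANGULAR GRID: DILUTE CASE

### A. The results

**Theorem 1.** *There are constants $c,C>0$ and a finite set $\Phi$ of angles modulo $\pi/3$, independent of $q$, with the following properties.*

*(a) If $q$ is not Loeschian and $T\le c/q$, then $m(T)\le C\big(q^{-1/9}+e^{-c/(qT)}\big)$.*

*(b) If $q$ is Loeschian and $T\le c/(q\ln q)$, then $m(T)\ge1-Cq^{-1/2}\ln^2q$.*

*(c) Fix $\delta>0$, and let $q\to\infty$ through any integers, with*

$$\frac{20}{q\ln q}\le T\le\frac1{q(\ln\ln q)^2}.\tag{13}$$

*Then the mean fraction of vortices that are perfect, with $\varphi_x$ within $\delta$ of $\Phi$, tends to one.*

Parts (a) and (b) give the first two rows of the table in Section I. Part (c) shows that on heating, the orientation forgets the arithmetic of $q$.

**Corollary.** *For all primes $q\equiv1\pmod3$ outside a set of relative density zero,*

$$\frac c{q\ln q}\le T_B\le\frac{20}{q\ln q}.\tag{14}$$

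*Along these primes, at the temperatures (13), $m(T)\to0$ and $S(\mathbf G_1)/N\to0$. Here $S(\mathbf k)=N^{-1}\langle|\sum_xe^{i\mathbf k\cdot x}|^2\rangle$ is the structure function, and $\mathbf G_1$ is a shortest reciprocal vector of either commensurate triangular lattice.*

### B. A rotated trial lattice

**Lemma 3.** *For every $\varphi$ there is a grid configuration obtained from a triangular lattice of spacing $a$ and orientation $\varphi+O(q^{-1/6})$ by bounded displacements $u^0$, with $Q(u^0)\le CNq^{-1/9}$.*

*Proof.* We first find $z\in\Gamma$ with

$$\big||z|-a\big|\le Cq^{-1/6},\qquad|\arg z-\varphi|\le Cq^{-1/6}.\tag{15}$$

Choose a prime $p$ between $q^{1/6}$ and $2q^{1/6}$. One of the primitive vectors $\omega^i(p+j\omega^2)$, $0<j<p$, points within $C/p$ of the direction $\varphi+\pi/2$. The grid lines parallel to it are $O(1/p)$ apart, and the sites on each are $O(p)$ apart. Take the line nearest the parallel tangent to the circle of radius $a$, and on it the site nearest the point of tangency. Its distance from the circle is $O(1/p+p^2/a)$, which gives Eq. (15).

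Now put $h=q^{-1/9}$ and $\zeta_0=a(z/|z|)e^{ih/a}$. To fit the torus, let $\zeta=L/\xi$, where $\xi\in3\Gamma$ is nearest to $L/\zeta_0$. Then $\zeta\to\zeta_0$ as $L\to\infty$, and $\zeta\Gamma$ has $N+O(L)$ points per period. The mismatch $\chi=1-z/\zeta$ satisfies

$$a\operatorname{Re}\chi=O(q^{-1/6}),\qquad a\operatorname{Im}\chi=h(1+o(1)).$$

Let $e_j=\omega^{2j}$ for $j=0,1,2$, and $t_j(\lambda)=\frac23\operatorname{Re}[(\zeta-z)\lambda\bar e_j]$. Then $\sum_je_jt_j=(\zeta-z)\lambda$. Place vortex $\lambda$ at the grid site

$$z\lambda+\sum_je_j\lfloor t_j(\lambda)\rfloor=\zeta\lambda+u^0_\lambda,\qquad u^0_\lambda=-\sum_je_j\{t_j(\lambda)\},\tag{16}$$

where braces denote the fractional part. The field $u^0$ is periodic, because $(\zeta-z)\xi=L-z\xi\in3\Gamma$.

Each of the three terms of $u^0$ is a sawtooth wave polarized along $e_j$. Its wave vector $k$ has length of order $h$ and points along $\bar\chi e_j$. It is therefore almost transverse:

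$$(\hat k\cdot e_j)^2=\frac{(\operatorname{Re}\chi)^2}{|\chi|^2}\le\frac{Cq^{-1/3}}{h^2}.$$

The $n$th harmonic has amplitude $O(1/|n|)$. Since $Q$ is positive semidefinite, the energy of the sum is at most three times the sum of the energies. Equation (9) gives

$$\frac{Q(u^0)}N\le C\sum_{n\ge1}\frac{q^{-1/3}h^{-2}+\min(1,n^2h^2)}{n^2}\le C\big(q^{-1/3}h^{-2}+h\big)\le Cq^{-1/9}.\qquad∎$$

By property (i) and Eq. (7), this state has $H\le CNq^{-10/9}$.

### C. The low temperature state

*Proof of Theorem 1(a).* Put $\kappa=c_0/4\tau$. Bound $Z$ below by the state of Lemma 3. Equations (7), (11) and (12) give

$$\langle e^{\kappa W}\rangle\le\exp\big[CN(q^{-1/9}/\tau+e^{-\kappa})\big].$$

By Jensen's inequality, for every large $q$ and all $\tau\le c$,

$$\langle W\rangle/N\le C\big(q^{-1/9}+e^{-c/\tau}\big).\tag{17}$$

If $q$ is not Loeschian, no perfect vortex is registered, so $m\le\langle W\rangle/N$. ∎

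The same energy comparison gives $W\le CNq^{-1/9}$ for every ground state. For large non-Loeschian $q$, no ground state is a Bravais lattice.

*Proof of Theorem 1(b).* A lattice $z\Gamma$ with $|z|^2=q$ fits the torus and has $H\le CNq^{-2}$. Applying the preceding argument to $\langle e^{H_\infty/4T}\rangle$ gives

$$\langle H_\infty\rangle\le CN\big(q^{-2}+Te^{-c_0/4\tau}\big)\le CNq^{-2}\tag{18}$$

for $\tau\le c_0/4\ell$. In particular, $\langle W\rangle\le CN/q$.

It remains to exclude perfect regions of the wrong density. Let $R=q^{1/4}$, and call a vortex *deep* if every vortex within $R\ell$ of it is perfect. At most $CR^2\ell^2W$ vortices are not deep.

Define the smoothed density $n_s(y)=(2s/\pi)\sum_{x\in X}e^{-2s|y-x|^2}$. Gaussian convolution and Poisson summation give, for $s\le1$,

$$G_s=\frac\pi s\int\Big(n_s(y)-\frac2{\sqrt3}\Big)^2d^2y-O(Ne^{-c/s}).$$

Suppose $N'$ deep vortices have $|z_x|^2\ne q$. Both sides are integers, so their local density differs from the mean by at least $c/q$. For $R^{-2}\le s\le2R^{-2}$ the same holds for $n_s$ within distance $1/3$ of each of them. The Gaussian tails are negligible because there are at most $Cq$ vortices per unit area. Hence

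$$H_\infty\ge cR^2q^{-2}N'-CNe^{-cR^2}.$$

Equation (18) gives $\langle N'\rangle\le CNq^{-1/2}$. All other deep vortices are registered. ∎

### D. Local excitations

A *pattern* is a nonzero, finitely supported map $u:\Gamma\to\Gamma$. Its size is $\sum|u_\lambda|^2$. A pattern of size one is a *single*. There are six singles per site, each with $Q_\varphi=E_1$ for every $\varphi$.

We say that $X$ contains a *$d$-isolated* pattern if, within distance $d$ of its support, $X$ is a perfect lattice displaced by $u$. To *erase* the pattern is to undo these displacements.

Let $1\le R\le q$. By properties (i) and (ii), erasing an $R\ell$-isolated pattern of bounded size lowers $H_R$ by

$$q^{-1}\big[Q_\varphi(u)+O(R^{-2}+q^{-1/2})\big].\tag{19}$$

Vortices beyond distance $R\ell$ contribute only $O(qR^2e^{-\ell^2/2})$, however they are arranged.

Fix an integer $n_0\ge40/c_0$, and put $r=4(n_0+1)\ell^2$.

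**Lemma 4.** *There is a constant $n_1\ge6$ such that every configuration that is not $(n_0,r)$-thick contains an $\ell^2$-isolated pattern of size at most $n_1$ and diameter at most $2r$.*

*Proof.* Let $x$ be imperfect, with weight less than $n_0$ within distance $r$. All vortices there are regular, with $\sigma\le C/q$, so there is a chart of radius $4r/5$. Fewer than $n_0$ of them are imperfect. One of the annuli

$$3j\ell^2\le|y-x|<3(j+1)\ell^2,\qquad 1\le j\le n_0,$$

therefore contains only perfect vortices.

The perfect vortices connected to this annulus lie on one lattice $y_0+z\Gamma$. The other vortices inside are the imperfect ones and those they enclose, at most $Cn_0^2$ in all. Let $u$ be their displacements from that lattice. It is nonzero because $x$ is imperfect.

Order the support of $u$ lexicographically. Each site completes a triangle whose other two vertices are earlier or undisplaced. Since $|v_j|^2<n_0$ on every triangle, induction bounds $|u|$ in terms of $n_0$ alone. ∎

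Let $E_*$ be the infimum of $Q_\varphi(u)$ over all $\varphi$ and all patterns of size between 2 and $n_1$. By property (iii), $E_*>0$.

For an upper bound, take $u_\lambda=\lambda$ on the six sites $|\lambda|=1$, with $\varphi=\pi/2$. This turns a hexagon of vortices about its center. Each pair term in Eq. (8) is $|\lambda-\mu|^{-2}$, so

$$E_*\le6E_1-\Big(6+\frac63+\frac34\Big)=2\sqrt3\,\pi-\frac{35}4<2.14<\frac32E_1.\tag{20}$$

Put $E_0=\min(E_1,E_*)$, and choose $g>0$ with $E_*+g<2E_0$. A pattern of bounded size and large diameter splits into two distant parts, so its energy is at least $2E_0-o(1)$. Hence, up to translation, only finitely many patterns of size between 2 and $n_1$ have $\min_\varphi Q_\varphi\le E_*+g$. Call this finite family $\mathcal U$, and define

$$\Phi=\{\varphi:\ Q_\varphi(u)=E_*\text{ for some }u\in\mathcal U\},\qquad P(\varphi)=\sum_{u\in\mathcal U}e^{-Q_\varphi(u)/\tau}.\tag{21}$$

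For a pattern attaining $E_*$, the pair sum in Eq. (8) cannot vanish, since $E_*<2E_1$. Its energy is thus a nonconstant sinusoid in $\varphi$, and so $\Phi$ is finite.

Let $P_*=\max_\varphi P(\varphi)\ge e^{-E_*/\tau}$. As $\tau\to0$, we have $P(\varphi)=o(P_*)$ uniformly at distance more than $\delta$ from $\Phi$.

### E. Loss of the commensurate lattice

We now prove Theorem 1(c). In the range (13), every fixed power of $\ell$ is $e^{o(1/\tau)}$, and $P_*\ge q^{-0.107}$. By Eq. (20), each of

$$q^{-1/9},\quad e^{-3E_1/2\tau},\quad e^{-2E_0/\tau},\quad e^{-(E_*+g)/\tau}\tag{22}$$

is $o(P_*)$, even after multiplication by a fixed power of $\ell$.

*Lower bound on $Z$.* Take the state of Lemma 3 at an angle maximizing $P$. Its actual orientation $\varphi$ has $P(\varphi)=(1+o(1))P_*$.

Divide the labels into blocks of side $\lfloor\ell\rfloor$. Independently in each block, add either nothing, one single, or one pattern of $\mathcal U$ contained in the block. Choose among these with probability proportional to $e^{-Q_\varphi(u)/\tau}$. Different choices give different configurations.

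The choice is symmetric under $u\to-u$. All cross terms in the mean harmonic energy therefore vanish, both between blocks and with $u^0$. The Gibbs variational principle gives

$$\frac{\ln Z}N\ge-\frac{Cq^{-1/9}}\tau+\frac{\ln(1+Y)}{\lfloor\ell\rfloor^2},\qquad Y=\lfloor\ell\rfloor^2\big[6e^{-E_1/\tau}+(1+o(1))P_*\big].$$

Using $\ln(1+Y)\ge Y-Y^2$ and Eq. (22),

$$N^{-1}\ln Z\ge6e^{-E_1/\tau}+(1-o(1))P_*.\tag{23}$$

*Upper bound for other orientations.* Let $B(X)$ count the perfect vortices whose orientation is more than $\delta$ from $\Phi$. We bound the part $Z_\epsilon$ of $Z$ in which $B\ge\epsilon N$.

The singles may contribute far more than $P_*$, so their energy is needed to higher accuracy than that of the other patterns. We therefore erase in two stages. Put $R=e^{E_1/4\tau}$.

1. Erase $R\ell$-isolated singles until none remain. Call the result $X_1$.
2. Erase the patterns supplied by Lemma 4 until the configuration is $(n_0,r)$-thick. Call the result $X_2$.

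Each erasure lowers $W$, so the process ends. An erasure leaves a large connected perfect region, which later erasures do not move. Thus no vortex moves twice, and $X$ is recovered from $X_2$ by listing patterns anchored at distinct perfect vortices. Also $K(X_2)=K(X)$, since moved vortices belong to no close pair.

A perfect vortex can change its orientation only if it lies in one of the enclosed sets of Lemma 4. The change is then $O(q^{-1/2})$. So $X_2$ has at least $B(X)$ perfect vortices oriented more than $\delta/2$ from $\Phi$.

We use $H_\infty\ge H_R$ before the first stage, $H_R\ge H_\ell$ before the second, and Eq. (11) at the end. With Eqs. (7) and (19), this gives

$$qH(X)\ge\sum_{\text{stage 1}}\big(E_1-CR^{-2}\big)+\sum_{\text{stage 2}}\big(Q_{\varphi_x}(u)-C\ell^{-2}\big)+\frac{c_0}2W(X_2)-\frac{CN}q.\tag{24}$$

For given $X_1$, the sum over the first stage is at most

$$\big(1+6e^{-(E_1-CR^{-2})/\tau}\big)^N\le\exp\big[N\big(6e^{-E_1/\tau}+C\ell e^{-3E_1/2\tau}\big)\big].\tag{25}$$

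In the second stage, the error $C\ell^{-2}/\tau$ changes each Boltzmann factor by a factor $1+o(1)$. At a given anchor $x$ there are at most $\ell^C$ possible patterns. Those other than singles therefore have total Boltzmann weight at most

$$(1+o(1))P(\varphi_x)+\ell^Ce^{-(E_*+g)/\tau}.$$

A single erased in the second stage was not $R\ell$-isolated in $X_1$. Since $r\ll R\ell$, it lies within $2R\ell$ of another anchor of that stage, or of an imperfect vortex of $X_2$. Choose a maximal set of disjoint pairs of these singles with separation at most $2R\ell$. The total Boltzmann weight of all possible pairs is at most

$$CNR^2\ell^2e^{-2E_1/\tau}=CN\ell^2e^{-3E_1/2\tau}.$$

By maximality, every unpaired single lies within $2R\ell$ of a paired single, the anchor of a larger pattern, or an imperfect vortex of $X_2$. Summing over the unpaired singles gives, for each such object, a factor of at most

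$$\big(1+Ce^{-E_1/\tau}\big)^{CR^2\ell^2}=1+o(1).$$

For given $X_2$, the whole second stage thus contributes at most

$$\exp\Big[W(X_2)+\sum_{x\text{ perfect}}P(\varphi_x)+o(P_*)N\Big]\le\exp\big[W(X_2)+(1-\epsilon+o(1))P_*N\big].\tag{26}$$

Finally we sum over $X_2$ by Lemma 2, with $\kappa=c_0/2\tau-1$. The condition $e^{\kappa/3}\ge Cr^2$ follows from Eq. (13). By our choice of $n_0$, this sum is at most $\exp(CNe^{-3/\tau})$. Altogether,

$$N^{-1}\ln Z_\epsilon\le6e^{-E_1/\tau}+(1-\epsilon+o(1))P_*.\tag{27}$$

Comparison with Eq. (23) shows that, for each $\epsilon>0$ and all large $q$, $Z_\epsilon/Z\to0$ as $L\to\infty$. Hence $\langle B\rangle/N\to0$ as $q\to\infty$. The imperfect fraction tends to zero by Eq. (17). This proves Theorem 1(c). ∎

*Proof of the Corollary.* For a prime $q\equiv1\pmod3$, the solutions of $|z|^2=q$ are $z$ and $\bar z$, up to powers of $\omega$. By Hecke's theorem [19], their arguments are equidistributed modulo $\pi/3$ as $q$ varies. Only a fraction $O(\delta)$ of these primes have an argument within $2\delta$ of $\Phi$.

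For the others, Theorem 1(c) shows that almost all vortices are perfect but not registered. So $m\to0$, and Eq. (14) follows with part (b).

For the structure function, let $x$ be perfect and oriented within $\delta$ of $\Phi$. Put $\gamma_x=\frac16\sum_j\cos(\mathbf G_1\cdot b_j)$. Since $\mathbf G_1$ stays away from the reciprocal lattice of $z_x\Gamma$ on the scale $1/a$, we have $\gamma_x\le1-c(\delta)$. Also

$$e^{i\mathbf G_1\cdot x}=\frac1{6(1-\gamma_x)}\sum_{y\text{ neighbor of }x}\big(e^{i\mathbf G_1\cdot x}-e^{i\mathbf G_1\cdot y}\big).$$

On summing over such $x$, the terms with perfect $y$ cancel in pairs. Hence $|\sum_xe^{i\mathbf G_1\cdot x}|\le C(\delta)W+B$, and $S(\mathbf G_1)/N\to0$. Letting $\delta\to0$ sufficiently slowly leaves an exceptional set of relative density zero. ∎

## IV. THE SQUARE GRID: DILUTE CASE

### A. The result

No sublattice of the square grid is exactly triangular, so every Bravais candidate is strained. For most $q$, even the best candidate is too strained to compete.

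**Theorem 2.** *There is a set of integers $q$ of density one along which $m(T)\to0$, uniformly for $T\le\tau_0/q$, for every fixed $\tau_0$. For large $q$ in this set, no ground state is a Bravais lattice.*

### B. Energy of the equilibrium state

Fit a triangular lattice to the torus, with a strain that vanishes as $L\to\infty$, and move each point to the nearest grid site. The displacements are bounded. Property (i), the bound $M\le C$ and Eq. (7) give $H\le CN/q$ for this state.

We repeat the argument leading to Eq. (17), now with the square grid part of Lemma 2. The result is

$$\langle W\rangle\le C(\tau_0)N\qquad(\tau\le\tau_0).\tag{28}$$

Ground states likewise have $W\le CN$.

Let $w_B(q)$ be the least possible weight of a registered vortex. Then $m\le C(\tau_0)/w_B(q)$. To prove Theorem 2, it suffices to show that $w_B(q)\to\infty$ along a set of density one.

### C. Strain of the Bravais lattices

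We use a sieve of the kind familiar from sums of two squares. Fix an integer $J$, and suppose that $w_B(q)\le J<q$. The minimizing vortex is then regular. Its bonds $b_1,b_2$ form a basis of $\Lambda$, so $\operatorname{Im}(\bar b_1b_2)=q$. Therefore

$$|v_1|^2=n-\sqrt3\,q,\qquad n=|b_1|^2+|b_2|^2-\operatorname{Re}(\bar b_1b_2)\in\mathbb Z.$$

It follows that $n=\lfloor\sqrt3q\rfloor+j$ for some $1\le j\le J+1$. Moreover,

$$4(n-\sqrt3\,q)=(2\operatorname{Re}v_1)^2+(2\operatorname{Im}v_1)^2\tag{29}$$

is a sum of two squares in $\mathbb Z[\sqrt3]$.

Let $p\equiv11\pmod{12}$ be prime. Then there is an integer $r_p$ with $r_p^2\equiv3\pmod{p^2}$, while $-1$ is not a square modulo $p$. Substitute $r_p$ for $\sqrt3$ in Eq. (29). If $p$ divides $n-r_pq$, it divides both numbers being squared, and so $p^2$ divides $n-r_pq$.

By Weyl's equidistribution theorem, the pair $(q,\lfloor\sqrt3q\rfloor)$ is equidistributed modulo any fixed integer. For any finite set of such primes, the integers $q$ with $w_B(q)\le J$ thus have upper density at most

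$$(J+1)\prod_p\Big(1-\frac1p+\frac1{p^2}\Big).$$

This can be made arbitrarily small, because $\sum1/p$ diverges over primes $p\equiv11\pmod{12}$. The density is therefore zero for every $J$. A diagonal choice gives a set of density one on which $w_B(q)\to\infty$. ∎

## V. SUMMARY AND CONCLUSIONS

We have shown that the commensurate Bravais lattice at $f=1/q$ does not in general survive to a temperature of order $1/q$. For almost all $q$ it is not the ground state on either network. On the honeycomb network it is present locally for every large Loeschian $q$. For almost all primes among these, its range of stability is of exact order $1/(q\ln q)$.

The scale found by FT keeps a local meaning. By Eq. (17), for every large $q$ and $T\le c/q$, most vortices on the triangular grid lie in exactly commensurate triangular patches. These patches need not have the density or the orientation of a Bravais lattice of index $q$.

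The results have the following limits.

1. They take the theorem of the preprint [9] as input, and concern the model without antivortices that was simulated in Refs. [2,5].

2. They are asymptotic. The bound $20/(q\ln q)$ falls below the measured depinning temperature only at values of $q$ far beyond those simulated, so there is no conflict with the numerical data.

3. $T_B$ measures vortex structure. Our lower bound establishes local registry, and does not prove long range order or a nonzero helicity modulus. The rotated state that replaces the Bravais lattice may itself be pinned, so we have not located the loss of superconductivity.

4. We have not determined $\Phi$. The family $q=j^2$ used in the honeycomb simulations has a commensurate lattice at $\varphi=0$. Our lower bound applies to it, but our upper bound requires $0\notin\Phi$. The cheapest pattern other than a single that we have found at $\varphi=0$ is a turned triangle, of energy $\sqrt3\pi-3\simeq2.44$. This exceeds the hexagon energy in Eq. (20), which suggests that $0\notin\Phi$, but we have no proof.
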